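\documentclass{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\act}{\curvearrowright}
\newcommand{\eci}{{\rm Esscom}_\infty}
\newcommand{\ecp}{{\rm Esscom}_p}
\newcommand{\efp}{{\rm Essfix}_p}
\newcommand{\efi}{{\rm Essfix}_\infty}
\newcommand{\Fix}{{\rm Fix}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{+}}
\newcommand{\Sp}{\mathfrak{S}_p}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\crpr}[3]{#1 \bar{\times}_{#2}#3}
\newcommand{\lcrpr}[3]{#1 \bar{\ltimes}_{#2}#3}
\newcommand{\rcrpr}[3]{#1 \bar{\rtimes}_{#2}#3}

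\begin{document}
\title[Essential fixed-points of semicrossed products]{Essential commutants and essential fixed-points of arbitrary semicrossed products by abelian semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the essential commutant and the essential fixed-points, modulo the Schatten $p$-class for every $1\leq p\leq\infty$, of the w$^*$-semicrossed product of an arbitrary von Neumann algebra $M$ by a generating subsemigroup of an abelian group acting spatially on $M$.
This removes the assumption that $M'$ has no non-zero compact operators from a theorem of Hasegawa, and answers the question left open in that work.
The main step is a computation of the essential fixed-points that applies to every commutative $\sigma$-weakly closed unital algebra on a separable Hilbert space.
It also extends Xia's characterization of compact perturbations of Toeplitz operators to the ball, the polydisc and other domains, which settles a problem left open by Didas, Eschmeier and Schillo.
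\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a unital algebra of operators on a Hilbert space $\cH$, and let $\cI(A)$ be the semigroup of its isometries.
We write $\Sp$ for the Schatten $p$-class when $1\leq p<\infty$, and $\mathfrak{S}_\infty=\cK$ for the compact operators.
As in \cite{Has}, the {\it essential commutant} and the {\it essential fixed-points} of $A$ modulo $\Sp$ are
\begin{align*}
\ecp(A)&=\{X\in\cB(\cH)\mid Xa-aX\in\Sp \text{ for all } a\in A\},\\
\efp(A)&=\{X\in\cB(\cH)\mid v^*Xv-X\in\Sp \text{ for all } v\in\cI(A)\}.
\end{align*}
For a von Neumann algebra both sets equal $A'+\Sp$, by theorems of Johnson and Parrott \cite{Jo-Pa}, Popa \cite{Po} and Hoover \cite{Ho}.
The basic non-self-adjoint example is the algebra $T(H^\infty)$ of analytic Toeplitz operators on the disc.
Davidson \cite{Da} showed that its essential commutant modulo $\cK$ is $T(H^\infty+C)+\cK$.
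Xia \cite{Xi}, answering a question of Douglas, showed that its essential fixed-points modulo $\cK$ are $T(L^\infty)+\cK$.

Hasegawa \cite{Has} studied both sets for w$^*$-semicrossed products, which were introduced by Kakariadis \cite{Ka}.
Let $M\subset\cB(\cH)$ be a von Neumann algebra, $\alpha:G\act M$ a spatial action of a discrete abelian group, and $S$ a subsemigroup which contains the unit and generates $G$.
The crossed products $\lcrpr{G}{\alpha}{M}$ and $\rcrpr{M'}{\alpha}{G}$ act on $\mathbb{L}^2=\cH\otimes\ell^2(G)$ as commutants of each other, and the semicrossed product $\crpr{S}{\alpha}{M}$ acts on $\mathbb{H}^2=\cH\otimes\ell^2(S)$; see Section 2.
If $P$ is the projection onto $\mathbb{H}^2$, then $T_b=Pb|_{\mathbb{H}^2}$ and $H_b=(1-P)b|_{\mathbb{H}^2}$ are the Toeplitz and the Hankel operator with symbol $b$.

The main theorem of \cite{Has} computes the two sets for $\crpr{S}{\alpha}{M}$ when $G$ is countable and $M'\cap\cK=\{0\}$.
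Without the latter assumption, that paper obtains only the inclusion
\begin{equation*}
\ecp(\crpr{\Zp}{\alpha}{M})\subset T(\rcrpr{M'}{\alpha}{\Z})+\Sp,\qquad 1\leq p\leq\infty, \tag{$\star$}
\end{equation*}
when $\cH$ is finite dimensional, or when $M$ is in standard form and satisfies a finite orbit condition \cite[Theorems 1.3 and 5.1]{Has}.
It asks whether $(\star)$ holds for the translation on $\ell^\infty(\Z)$, and leaves the essential fixed-points open even for finite dimensional $\cH$ \cite[Question 5.3 and Remark 4.7]{Has}.
We compute both sets with no assumption on $M$, and with no countability assumption on $G$.

\begin{theorem}\label{main}
Let $M\subset\cB(\cH)$ be any von Neumann algebra, $\alpha:G\act M$ a spatial action of a discrete abelian group, and $S$ a subsemigroup which contains the unit and generates $G$.
Then, for every $1\leq p\leq\infty$,
\begin{align*}
\efp(\crpr{S}{\alpha}{M})&=T(\rcrpr{M'}{\alpha}{G})+\Sp,\\
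\ecp(\crpr{S}{\alpha}{M})&=\{T_b\mid b\in\rcrpr{M'}{\alpha}{G},\ H_b\in\Sp\}+\Sp.
\end{align*}
\end{theorem}

In particular $(\star)$ always holds, so \cite[Question 5.3]{Has} has an affirmative answer.
For $M=\cH=\mathbb{C}$, $(G,S)=(\Z,\Zp)$ and $p=\infty$, the first formula is Xia's theorem, and the second is Davidson's by Hartman's description of compact Hankel operators.
The next corollary gives the exact range in which the Hankel condition can be replaced by $H_b=0$, as in \cite[Theorem 1.1]{Has}.

\begin{corollary}\label{sharp}
In the setting of Theorem \ref{main}, fix $1\leq p\leq\infty$.
The equality $\ecp(\crpr{S}{\alpha}{M})=(\crpr{S}{\alpha}{M})'+\Sp$ holds if and only if either $M'\cap\cK=\{0\}$, or $gS\setminus S$ is infinite for every $g\in G\setminus S$.
\end{corollary}

Theorem \ref{main} is deduced from a result on commutative algebras.
A commutative semigroup of isometries has a minimal unitary extension, and Toeplitz and Hankel operators are defined relative to this extension by the same formulas as above.

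\begin{theorem}\label{comm}
Let $A\subset\cB(\cE)$ be a commutative $\sigma$-weakly closed unital algebra.
Assume that $A'$ has a countable cyclic set of vectors, which is automatic if $\cE$ is separable.
Let $N$ be the commutant of the minimal unitary extension of $\cI(A)$.
Then, for every $1\leq p\leq\infty$,
\[
\efp(A)=T(N)+\Sp,\qquad \ecp(A)\subset\{T_b\mid b\in N,\ H_b\in\Sp\}+\Sp.
\]
The inclusion is an equality if $\cI(A)$ spans a $\sigma$-weakly dense subspace of $A$.
\end{theorem}

Let us compare this with earlier work in several variables.
Davidson's theorem was extended to the ball by Ding and Sun \cite{Di-Su}, to strictly pseudoconvex domains by Didas, Eschmeier and Everard \cite{DEE}, and to essentially normal regular $A$-isometries by Eschmeier and Everard \cite{Es-Ev}.
For $p<\infty$, Didas, Eschmeier and Schillo \cite{DES} dispensed with essential normality, and proved the analogue of Xia's theorem on strictly pseudoconvex and bounded symmetric domains.
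They left two questions open for $p=\infty$ \cite[\S1]{DES}: whether essential normality can be dropped, and whether Xia's theorem holds in higher dimensions.
We know of no later solution of either.
Theorem \ref{comm} answers both affirmatively; see Remark \ref{regular} for the first, and the following corollary for the second.

\begin{corollary}\label{hardy}
Let $D\subset\mathbb{C}^n$ be a bounded strictly pseudoconvex domain with smooth boundary, or a bounded symmetric and circled domain.
Let $\sigma$ be the canonical probability measure on its Shilov boundary.
An operator $X$ on $H^2(\sigma)$ belongs to $T(L^\infty(\sigma))+\cK$ if and only if $T_\theta^*XT_\theta-X$ is compact for every inner function $\theta$.
\end{corollary}

Several ingredients of the proofs come from earlier work.
Averaging onto the Toeplitz operators goes back to Arveson \cite{Ar} and is used in \cite{Pr,Es-Ev,Has,DES}.
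The reduction to the commutant of the coefficient algebra is from \cite{Has}.
The closed graph argument for essential commutants with $p<\infty$ is from \cite{DES}, and the comparison of $X$ with $X^*X$ is familiar from \cite{Pr}.
The proofs in \cite{Da,Xi,Has} localize at a point of the circle, and we localize as well, but in a way that needs no essential normality.
In place of their gliding hump constructions we use Baire's theorem on $\cI(A)$, together with inner functions of the type used by Rudin \cite[Chapter 5]{Ru} to prove Carath\'eodory's approximation theorem on the polydisc.

Section 2 collects the preliminaries.
Theorem \ref{comm} is proved in Section 3 and Theorem \ref{main} in Section 4.
Section 5 contains the proofs of the corollaries and a double commutant theorem modulo $\Sp$.

\section{Preliminaries}
We write $\|\cdot\|_p$ for the Schatten norm, $\|\cdot\|_\infty$ for the operator norm and $\|\cdot\|_{\rm e}$ for the essential norm.
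Each $\|\cdot\|_p$, with the value $+\infty$ allowed, is lower-semicontinuous in the weak operator topology.
The set $\efp(A)$ is a self-adjoint linear space containing $\ecp(A)$, and hence $\Sp$.
We use the following known result.

\begin{theorem}[\cite{Jo-Pa,Po,Ho}]\label{JP}
For every von Neumann algebra $N_0$ and every $1\leq p\leq\infty$ one has $\efp(N_0)=\ecp(N_0)=N_0'+\Sp$.
\end{theorem}

Let $\Sigma$ be a commutative semigroup of isometries on $\cE$ containing $1$, and put
\[
\Fix(\Sigma)=\{X\in\cB(\cE)\mid v^*Xv=X\text{ for all }v\in\Sigma\}.
\]
By It\^o's theorem \cite[Proposition I.6.2]{SzN-Fo}, $\Sigma$ has a {\it minimal unitary extension}.
This is a unitary representation $v\mapsto\tilde v$ of $\Sigma$ on a Hilbert space $\cL\supset\cE$ such that $\tilde v|_\cE=v$ and $\bigcup_v\tilde v^*\cE$ is dense in $\cL$.
Let $\tilde\Sigma$ be its range and $P$ the projection onto $\cE$.
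If $\Sigma$ is directed by divisibility, the projections $P_v=\tilde v^*P\tilde v$ increase strongly to $1$.
For $b\in\cB(\cL)$ put $T_b=Pb|_\cE$ and $H_b=(1-P)b|_\cE$.
Then
\begin{equation}\label{basic}
T_x^*T_bT_x=T_{x^*xb},\qquad [T_b,T_x]=PxH_b\qquad\text{if } x\cE\subset\cE\text{ and }xb=bx.
\end{equation}

Being commutative, $\Sigma$ has an invariant mean $m$ \cite[Theorem 17.5]{He-Ro}.
For $X\in\cB(\cE)$ we define, in the weak sense,
\[
\Phi_\Sigma(X)=\int_\Sigma\tilde v^*XP\tilde v\,dm(v),\qquad
\Psi_\Sigma(X)=T_{\Phi_\Sigma(X)}=\int_\Sigma v^*Xv\,dm(v).
\]
These lie in the weakly closed convex hulls of the respective integrands.
By invariance, the mean of a bounded function that converges along the directed set $\Sigma$ is its limit.

\begin{lemma}\label{toep}
The following hold.
\begin{itemize}
\item[(i)] The range of $\Phi_\Sigma$ lies in $\tilde\Sigma'$. The map $\Psi_\Sigma$ is a contractive $*$-preserving projection onto $\Fix(\Sigma)=T(\tilde\Sigma')$, and $\Psi_\Sigma(v^*Xv)=\Psi_\Sigma(X)$ for $v\in\Sigma$.
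\item[(ii)] $\Psi_\Sigma(\Sp)\subset\Sp$ for $1\leq p\leq\infty$.
\item[(iii)] $T$ is isometric on $\tilde\Sigma'$, and $T(R)$ is $\sigma$-weakly closed for every $\sigma$-weakly closed subspace $R\subset\tilde\Sigma'$.
\item[(iv)] If $b\in\tilde\Sigma'$, then $\tilde v^*[T_b,v]=P_vH_b$ for $v\in\Sigma$, and $\Psi_\Sigma(T_b^*T_b)=T_{b^*b}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Invariance of $m$ gives $\tilde v^*\Phi_\Sigma(X)\tilde v=\Phi_\Sigma(X)$ and $\Psi_\Sigma(v^*Xv)=\Psi_\Sigma(X)$.
By \eqref{basic} we have $T(\tilde\Sigma')\subset\Fix(\Sigma)$, and every $X\in\Fix(\Sigma)$ satisfies $X=\Psi_\Sigma(X)=T_{\Phi_\Sigma(X)}$.

(ii) For $p<\infty$ use $\|v^*Kv\|_p\leq\|K\|_p$ and lower-semicontinuity.
The case $p=\infty$ follows because $\mathfrak{S}_1$ is norm dense in $\cK$.

(iii) For $b\in\tilde\Sigma'$, the operators $\tilde v^*PbP\tilde v=P_vbP_v$ converge strongly to $b$, so $\|b\|\leq\|T_b\|$.
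The unit ball of $T(R)$ is thus the image of the unit ball of $R$, which is $\sigma$-weakly compact.
Now apply the Krein--\v{S}mulian theorem.

(iv) The first identity follows from \eqref{basic}.
For the second, note that $v^*T_b^*T_bv=Pb^*P_vb|_\cE$ converges strongly to $T_{b^*b}$.
\end{proof}

We now fix the notation for semicrossed products.
That $\alpha$ is {\it spatial} means that $\alpha_g={\rm Ad}\,u_g$ for a unitary representation $u$ of $G$ on $\cH$; the same formula defines $\alpha$ on $M'$.
Let $\iota$ be the unit of $G$, $\lambda_g$ the regular representation on $\ell^2(G)$, and $e_g$ the projection onto $\mathbb{C}\delta_g$.
On $\mathbb{L}^2$ put
\[
\pi(x)=\sum_{g\in G}\alpha_g(x)\otimes e_g\quad(x\in M),\qquad \lambda(g)=1\otimes\lambda_g,\qquad\rho(g)=u_g\otimes\lambda_g.
\]
The von Neumann algebra $\lcrpr{G}{\alpha}{M}$ is generated by $\pi(M)$ and $\lambda(G)$, and $\rcrpr{M'}{\alpha}{G}$ by $M'\otimes1$ and $\rho(G)$.
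The commutation theorem \cite[Theorem X.1.21]{Ta} states that
\begin{equation}\label{commutation}
\rcrpr{M'}{\alpha}{G}=(\lcrpr{G}{\alpha}{M})'=\pi(M)'\cap\lambda(G)'.
\end{equation}
(In \cite{Has}, $\rho(g)$ is written with $u_g^*$. With the above $\pi$, it is $u_g$ that gives \eqref{commutation}.)
Note that $\lambda(g)^*\pi(x)\lambda(g)=\pi(\alpha_g(x))$ and that $P$ commutes with $\pi(M)$.

The semicrossed product $\crpr{S}{\alpha}{M}$ is the $\sigma$-weakly closed algebra generated by $T(\pi(M))$ and $T(\lambda(S))$.
Likewise, $\crpr{M'}{\alpha}{S}$ is generated by $T(M'\otimes1)$ and $T(\rho(S))$.
Since $G=S^{-1}S$, the unitaries $\lambda(s)$ and $\rho(s)$, $s\in S$, form minimal unitary extensions of the semigroups $T(\lambda(S))$ and $T(\rho(S))$, respectively.
So Lemma \ref{toep} applies to both semigroups, with $\cE=\mathbb{H}^2$ and $\cL=\mathbb{L}^2$.

\section{Proof of Theorem \ref{comm}}
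In this section $A\subset\cB(\cE)$ is as in Theorem \ref{comm}, and we write $\cI=\cI(A)$ and $\Psi=\Psi_\cI$.
By Lemma \ref{toep}(i), the first formula of the theorem amounts to the inclusion
\begin{equation}\label{goal}
\efp(A)\subset\Fix(\cI)+\Sp.
\end{equation}

The unitaries $\tilde v$, $v\in\cI$, generate an abelian C$^*$-algebra $C(\Omega)\subset N$.
Their norm-closed linear span is a unital subalgebra $B\subset C(\Omega)$.
Restriction to $\cE$ is an isometric homomorphism of $B$ into $A$, by Lemma \ref{toep}(iii).
We use it to regard each $f\in B$ both as a function on $\Omega$ and as an element of $A$.
The symbol $\bar f$ will denote the conjugate function, and $f^*$ the adjoint in $\cB(\cE)$.
With this identification, $\cI$ is the set of unimodular functions in $B$, and it separates the points of $\Omega$.

For $\eta\in\cE$, let $\mu_\eta$ be the Radon measure on $\Omega$ with $\int g\,d\mu_\eta=\langle g\eta,\eta\rangle$ for $g\in C(\Omega)$.
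The sets
\[
U(\mu,\kappa)=\Big\{\varphi\in\cI\ \Big|\ \int_\Omega|\varphi-1|^2d\mu<\kappa\Big\},
\]
where $\kappa>0$ and $\mu$ is a finite sum of measures $\mu_\eta$, form a base of strong neighborhoods of $1$ in $\cI$.
Below, $\mu$ and $\kappa$ are always of this kind.

\begin{lemma}\label{baire}
Let $1\leq p\leq\infty$, $X\in\efp(A)$ and $\varepsilon>0$.
There are $v_0\in\cI$, $\mu$ and $\kappa$ such that $X_0=v_0^*Xv_0$ satisfies
\[
\|\varphi^*X_0\varphi-X_0\|_p\leq\varepsilon\qquad\text{for all }\varphi\in U(\mu,\kappa).
\]
\end{lemma}
\begin{proof}
Let $\{\eta_n\}$ be a countable cyclic set for $A'$ with $\|\eta_n\|\leq1$.
The metric $d(v,w)=\sum_n2^{-n}\|(v-w)\eta_n\|$ induces the strong topology on $\cI$.
It is complete: a Cauchy sequence converges on each $A'\eta_n$, hence strongly, and its limit is an isometry in $A$.
The map $F:\cI\to\Sp$, $F(v)=v^*Xv-X$, is continuous into the weak operator topology.

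We claim that some non-empty open set $V\subset\cI$ has image $F(V)$ of $\|\cdot\|_p$-diameter at most $\varepsilon$.
Suppose not.
Adding countably many points at each step of an induction, we obtain a non-empty countable set $J_0\subset\cI$ with the following property: every ball of radius $1/n$ centered in $J_0$ contains $v,w\in J_0$ with $\|F(v)-F(w)\|_p>\varepsilon$.
Let $J$ be the closure of $J_0$.
There is a projection $r$ with separable range such that $F(v)=rF(v)r$ for $v\in J_0$, and by weak continuity for $v\in J$.
Take a sequence $\{K_n\}$ which is $\|\cdot\|_p$-dense in $r\Sp r$.
The sets $\{v\in J\mid\|F(v)-K_n\|_p\leq\varepsilon/2\}$ cover $J$, and are closed by lower-semicontinuity.
By Baire's theorem one of them contains a ball of $J$, which we may take to be centered in $J_0$.
This contradicts the choice of $J_0$ and proves the claim.

Pick $v_0\in V$, and choose $\mu,\kappa$ with $v_0U(\mu,\kappa)\subset V$.
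Since $F(v_0\varphi)-F(v_0)=\varphi^*X_0\varphi-X_0$, the lemma follows.
\end{proof}

The next lemma supplies elements of $U(\mu,\kappa)$.

\begin{lemma}\label{inner}
Let $h\in{\rm span}\,\cI$ satisfy $\|h\|<1$ and $2\int{\rm Re}(1-h)\,d\mu<\kappa$.
There is $w\in\cI$ such that, for every $v\in w\cI$, the function
\[
\varphi_\omega=\frac{h+\omega v}{1+\omega\bar hv}
\]
belongs to $U(\mu,\kappa)$ for some $\omega\in\mathbb{T}$.
If $h$ is constant, one can take $w=1$.
\end{lemma}
\begin{proof}
Write $h=\sum_{j=1}^nc_jw_j$ with $w_j\in\cI$, and put $w=w_1\cdots w_n$.
For $v\in w\cI$ we have $\bar hv\in B$ and $\|\bar hv\|<1$, so $\varphi_\omega\in B$.
Since $|1+\omega\bar hv|=|h+\omega v|$ on $\Omega$, we have $\varphi_\omega\in\cI$ for all $\omega\in\mathbb{T}$.
At each point of $\Omega$, the mean value of $\varphi_\omega$ over $\omega\in\mathbb{T}$ is $h$.
As $|\varphi_\omega-1|^2=2\,{\rm Re}(1-\varphi_\omega)$, we obtain
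\[
\int_{\mathbb{T}}\int_\Omega|\varphi_\omega-1|^2\,d\mu\,d\omega=2\int_\Omega{\rm Re}(1-h)\,d\mu<\kappa,
\]
where $d\omega$ is normalized arc length.
Hence some $\omega$ has the required property.
\end{proof}

These two lemmas suffice for the Schatten classes.

\begin{proof}[Proof of \eqref{goal} when $p<\infty$]
Let $X\in\efp(A)$, and take $X_0,\mu,\kappa$ from Lemma \ref{baire} with $\varepsilon=1$.
Choose $0<r<1$ with $2(1-r)\mu(\Omega)<\kappa$.
Given $v\in\cI$, Lemma \ref{inner} provides $\omega\in\mathbb{T}$ such that $\varphi=(r+\omega v)(1+r\omega v)^{-1}$ lies in $U(\mu,\kappa)$.
We have
\begin{align*}
&(1+r\omega v)^*(\varphi^*X_0\varphi-X_0)(1+r\omega v)\\
&\qquad=(r+\omega v)^*X_0(r+\omega v)-(1+r\omega v)^*X_0(1+r\omega v)\\
&\qquad=(1-r^2)(v^*X_0v-X_0).
\end{align*}
Thus $\|v^*X_0v-X_0\|_p\leq(1+r)/(1-r)$ for every $v\in\cI$.
Taking the mean and using lower-semicontinuity, we get $\Psi(X_0)-X_0\in\Sp$.
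Since $X-X_0\in\Sp$, it follows that $X\in\Psi(X_0)+\Sp\subset\Fix(\cI)+\Sp$.
\end{proof}

For $p=\infty$ a uniform bound is of no use, and the constant $r$ has to be replaced by a function vanishing at a suitable point of $\Omega$.
We first find this point.

\begin{lemma}\label{local}
Let $Z\in\efi(A)$ be self-adjoint.
There is $\xi\in\Omega$ such that $\|f^*Zf\|_{\rm e}\geq\|Z\|_{\rm e}$ whenever $f\in B$ and $f(\xi)=\|f\|=1$.
\end{lemma}
\begin{proof}
We may assume that $c=\|Z\|_{\rm e}>0$.
After replacing $Z$ by $-Z$ if necessary, there is a state $\tau$ on $\cB(\cE)$ which vanishes on $\cK$ and satisfies $\tau(Z)=c$.
The operator $c-Z$ is positive modulo $\cK$, so $(f,g)\mapsto\tau(g^*(c-Z)f)$ is a bounded positive semidefinite form on $B$.
It vanishes at $(v,v)$ for each $v\in\cI$, because $v^*Zv-Z$ is compact.
By the Cauchy--Schwarz inequality and the density of ${\rm span}\,\cI$ in $B$, it vanishes identically.
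Hence
\begin{equation}\label{state}
\tau(g^*Zg)=c\,\tau(g^*g)\qquad(g\in B).
\end{equation}

Let $\nu$ be the Radon probability measure on $\Omega$ given by the state $g\mapsto\tau(T_g)$ of $C(\Omega)$, and let $\xi$ be any point in its support.
Suppose that $f\in B$ and $f(\xi)=\|f\|=1$, and put
\[
a_n=\tau((f^n)^*f^n)=\int_\Omega|f|^{2n}d\nu.
\]
Since $\xi\in{\rm supp}\,\nu$, we have $a_n^{1/n}\to1$.
On the other hand, \eqref{state} gives
\[
c\,a_{n+1}=\tau\big((f^n)^*(f^*Zf)f^n\big)\leq\|f^*Zf\|_{\rm e}\,a_n.
\]
If $\|f^*Zf\|_{\rm e}<c$, then $a_n$ would decay geometrically, a contradiction.
\end{proof}

Fix $\xi\in\Omega$.
For a non-empty finite set $\Lambda\subset\cI$ put
\[
k_\Lambda=\frac1{|\Lambda|}\sum_{v\in\Lambda}\overline{v(\xi)}\,v,\qquad g_\Lambda=\frac{1+k_\Lambda}2,\qquad
\Omega_\Lambda=\bigcap_{v\in\Lambda}\{x\in\Omega\mid v(x)=v(\xi)\}.
\]
Then $\|k_\Lambda\|\leq1$, and $k_\Lambda=1$ exactly on $\Omega_\Lambda$.
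So $g_\Lambda=1$ on $\Omega_\Lambda$ and $|g_\Lambda|<1$ elsewhere.
As $\Lambda$ increases, the compact sets $\Omega_\Lambda$ decrease to $\{\xi\}$.
By regularity, $\nu(\Omega_\Lambda)\to\nu(\{\xi\})$ for every finite Radon measure $\nu$ on $\Omega$.

\begin{lemma}\label{peak}
Let $\mu,\kappa$ and $\varepsilon>0$ be given, and let $\xi\in\Omega$ satisfy $\mu(\{\xi\})=0$.
There are $f\in B$ with $f(\xi)=\|f\|=1$ and $w\in\cI$ with the following property.
For every $v\in w\cI$ there are $\varphi\in U(\mu,\kappa)$ and $\omega\in\mathbb{T}$ such that $\|(\varphi-\omega v)f\|\leq\varepsilon$.
\end{lemma}
\begin{proof}
Choose $\Lambda$ with $2\mu(\Omega_\Lambda)<\kappa$, and write $k=k_\Lambda$.
For $t>0$ let $h_t=(1-k)/(1+t-k)$.
Since ${\rm Re}(1-k)\geq0$, we have $|h_t|<1$ on $\Omega$, and so $\|h_t\|<1$.
As $t\downarrow0$, $h_t$ converges pointwise to the indicator function of $\Omega\setminus\Omega_\Lambda$.
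By dominated convergence we can fix $t$ with $2\int{\rm Re}(1-h_t)\,d\mu<\kappa$.
The geometric series for $(1+t-k)^{-1}$ in powers of $k$ converges in norm.
Truncating it, we obtain $h\in{\rm span}\,\cI$ such that
\[
\|h\|<1,\qquad 2\int{\rm Re}(1-h)\,d\mu<\kappa,\qquad h=0\text{ on }\Omega_\Lambda.
\]
The functions $|hg_\Lambda^n|$ decrease pointwise to $0$, hence uniformly by Dini's theorem.
Let $f=g_\Lambda^n$, with $n$ so large that $2\|hf\|\leq\varepsilon(1-\|h\|)$.

Take $w$ from Lemma \ref{inner}.
For $v\in w\cI$, take $\omega$ and $\varphi=\varphi_\omega\in U(\mu,\kappa)$ from the same lemma.
On $\Omega$ we have
\[
|\varphi-\omega v|=\left|\frac{h-\bar h\,\omega^2v^2}{1+\omega\bar hv}\right|\leq\frac{2|h|}{1-\|h\|},
\]
and therefore $\|(\varphi-\omega v)f\|\leq\varepsilon$.
\end{proof}

\begin{lemma}\label{atoms}
For $\xi\in\Omega$, let $q_\xi$ be the projection onto
\[
\{\eta\in\cE\mid v\eta=v(\xi)\eta\text{ for all }v\in\cI\}.
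\]
The $q_\xi$ are mutually orthogonal elements of $A$, and $\mu_\eta(\{\xi\})=\|q_\xi\eta\|^2$ for $\eta\in\cE$.
Every common eigenvector of $\cI$ lies in the range of some $q_\xi$.
\end{lemma}
\begin{proof}
Consider the spectral measure of $C(\Omega)$ on $\cL$.
The powers $g_\Lambda^n$ converge strongly to the spectral projection of $\Omega_\Lambda$, and these projections decrease strongly to the spectral projection $Q_\xi$ of $\{\xi\}$.
Therefore $Q_\xi$ leaves $\cE$ invariant, and $Q_\xi|_\cE$ is a projection in $A$.
We have $\tilde vQ_\xi=v(\xi)Q_\xi$, and every vector in $q_\xi\cE$ is fixed by all the $g_\Lambda$, hence by $Q_\xi$.
Thus $Q_\xi|_\cE=q_\xi$, which gives the first assertions.
A common eigenvector of $\cI$ is a common eigenvector of the unitaries $\tilde v$ and their adjoints, so $C(\Omega)$ acts on it by evaluation at some point $\xi$.
\end{proof}

\begin{proof}[Proof of \eqref{goal} when $p=\infty$]
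Let $X\in\efi(A)$.

Assume first that $\cI$ has no common eigenvector.
Then no $\mu_\eta$ has a point mass, by Lemma \ref{atoms}.
Taking real and imaginary parts, we may assume that $X=X^*$.
The operator $Z=X-\Psi(X)$ is self-adjoint, lies in $\efi(A)$, and satisfies $\Psi(Z)=0$.
We show that it is compact.

Take $\xi$ from Lemma \ref{local}, and let $\varepsilon>0$.
Lemma \ref{baire} gives $Z_0=v_0^*Zv_0$, $\mu$ and $\kappa$ such that $\|\varphi^*Z_0\varphi-Z_0\|\leq\varepsilon$ for $\varphi\in U(\mu,\kappa)$.
Take $f$ and $w$ from Lemma \ref{peak}.
For $v\in w\cI$, and $\varphi,\omega$ as in that lemma,
\begin{align*}
\|f^*(v^*Z_0v-Z_0)f\|
&\leq\|(\omega vf)^*Z_0(\omega vf)-(\varphi f)^*Z_0(\varphi f)\|+\|f^*(\varphi^*Z_0\varphi-Z_0)f\|\\
&\leq2\varepsilon\|Z\|+\varepsilon.
\end{align*}
The left-hand side involves neither $\varphi$ nor $\omega$.
Put $v=wv'$ and take the mean over $v'\in\cI$.
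The mean of $v^*Z_0v$ is $\Psi(w^*Z_0w)=\Psi(Z)=0$, so $\|f^*Z_0f\|\leq(2\|Z\|+1)\varepsilon$.
Since $Z_0-Z$ is compact, the choice of $\xi$ yields
\[
\|Z\|_{\rm e}\leq\|f^*Zf\|_{\rm e}=\|f^*Z_0f\|_{\rm e}\leq(2\|Z\|+1)\varepsilon.
\]
As $\varepsilon$ is arbitrary, $Z$ is compact, and $X\in\Fix(\cI)+\cK$.

Now consider the general case.
The projections $q_\xi$ and $1$ generate an abelian von Neumann algebra contained in $A$.
By Theorem \ref{JP} we may assume, after a compact perturbation, that $X$ commutes with every $q_\xi$.
With $q=1-\sum_\xi q_\xi\in A$ we then have
\[
X=qXq+\sum_\xi q_\xi Xq_\xi.
\]
The sum over $\xi$ lies in $\Fix(\cI)$, because each $v\in\cI$ acts as a unimodular scalar on each $q_\xi\cE$.
If $q=0$ we are done.

Otherwise, consider the algebra $A_q=A|_{q\cE}$.
It is commutative, unital and $\sigma$-weakly closed.
Since $q$ commutes with $A'$, it maps a cyclic set for $A'$ to a cyclic set for $A_q'$.
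Every isometry in $A_q$ extends, by the identity on $(1-q)\cE$, to an isometry in $A$.
Hence $\cI(A_q)=\{v|_{q\cE}\mid v\in\cI\}$.
It follows that $X|_{q\cE}\in\efi(A_q)$ and, by Lemma \ref{atoms}, that $\cI(A_q)$ has no common eigenvector.
The first part of the proof, applied to $A_q$, shows that $qXq\in\Fix(\cI)+\cK$.
\end{proof}

The following consequence allows us to average over any subsemigroup of $\cI$, which is needed for semicrossed products.

\begin{proposition}\label{sub}
Let $\Sigma\subset\cI(A)$ be a subsemigroup containing $1$, and form Toeplitz and Hankel operators with the minimal unitary extension of $\Sigma$.
Let $1\leq p\leq\infty$.
\begin{itemize}
\item[(i)] If $X\in\efp(A)$, then $X-\Psi_\Sigma(X)\in\Sp$.
\item[(ii)] If $b\in\tilde\Sigma'$ and $T_b\in\ecp(A)$, then $H_b\in\Sp$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By \eqref{goal}, $X=Y+K$ with $Y\in\Fix(\Sigma)$ and $K\in\Sp$.
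Then $X-\Psi_\Sigma(X)=K-\Psi_\Sigma(K)$, which lies in $\Sp$ by Lemma \ref{toep}(ii).

(ii) Let $p<\infty$.
The map $a\mapsto[T_b,a]$ from $A$ to $\Sp$ has closed graph, so it has a finite norm $C$.
By Lemma \ref{toep}(iv), $\|P_vH_b\|_p\leq C$ for all $v\in\Sigma$.
Since $P_v\to1$ strongly, $\|H_b\|_p\leq C$.

Let $p=\infty$.
For $v\in\cI(A)$ we have $v^*T_b^*T_bv\equiv T_b^*v^*vT_b=T_b^*T_b$ modulo $\cK$.
Thus $T_b^*T_b\in\efi(A)$.
By (i) and Lemma \ref{toep}(iv), the operator
\[
H_b^*H_b=T_{b^*b}-T_b^*T_b=\Psi_\Sigma(T_b^*T_b)-T_b^*T_b
\]
is compact, and hence so is $H_b$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{comm}]
The formula for $\efp(A)$ has been proved.
If $X\in\ecp(A)$, then $X\in T_b+\Sp$ for some $b\in N$.
So $T_b\in\ecp(A)$, and $H_b\in\Sp$ by Proposition \ref{sub}(ii) with $\Sigma=\cI$.

Suppose that ${\rm span}\,\cI$ is $\sigma$-weakly dense in $A$, and let $R$ be the $\sigma$-weak closure of $B$ in $\cB(\cL)$.
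By Lemma \ref{toep}(iii), $T(R)$ contains $A$.
Each $x\in R$ leaves $\cE$ invariant and commutes with $N$.
So \eqref{basic} shows that $T_b\in\ecp(A)$ whenever $b\in N$ and $H_b\in\Sp$.
\end{proof}

\section{Proof of Theorem \ref{main}}
Let $M$, $\alpha$, $G$ and $S$ be as in Theorem \ref{main}, with $\cH\neq\{0\}$.
For countable $G$, the following lemma is contained in \cite[Proposition 2.6 and Lemma 3.2]{Has}.

\begin{lemma}\label{lift}
Every $a\in\crpr{S}{\alpha}{M}$ equals $T_x$ for some $x\in\lcrpr{G}{\alpha}{M}$ that leaves $\mathbb{H}^2$ invariant.
If $a$ is an isometry, so is $x$.
\end{lemma}
\begin{proof}
The elements of $\lcrpr{G}{\alpha}{M}$ that leave $\mathbb{H}^2$ invariant form a $\sigma$-weakly closed algebra $R$.
It contains $\pi(M)$ and $\lambda(S)$, and $T$ is multiplicative on it.
Since $\lcrpr{G}{\alpha}{M}\subset\rho(G)'$, we can apply Lemma \ref{toep}(iii) to the semigroup $T(\rho(S))$.
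It shows that $T$ is injective on $\lcrpr{G}{\alpha}{M}$ and that $T(R)$ is $\sigma$-weakly closed.
Hence $T(R)\supset\crpr{S}{\alpha}{M}$.
If $x\in R$ and $T_x$ is an isometry, then $T_{x^*x}=T_x^*T_x=1$, so $x^*x=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $b\in\rcrpr{M'}{\alpha}{G}$.
By Lemma \ref{lift}, \eqref{basic} and \eqref{commutation}, we have $v^*T_bv=T_b$ for every isometry $v\in\crpr{S}{\alpha}{M}$.
For the same reasons, $T_b\in\ecp(\crpr{S}{\alpha}{M})$ if $H_b\in\Sp$.
This proves the inclusions $\supset$ in both formulas.

For the converse, put $\Sigma=T(\lambda(S))$, and let $A_0\subset\crpr{S}{\alpha}{M}$ be the $\sigma$-weakly closed algebra generated by $\Sigma$.
It is commutative and unital.
Its commutant contains $\cB(\cH)\otimes1$ and $\Sigma$, and therefore has $\eta\otimes\delta_\iota$ as a cyclic vector for any non-zero $\eta\in\cH$.
Thus Proposition \ref{sub} applies to $A_0$ and $\Sigma$.

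Let $X\in\efp(\crpr{S}{\alpha}{M})$.
The von Neumann algebra $T(\pi(M))$ is contained in $\crpr{S}{\alpha}{M}$.
By Theorem \ref{JP}, there is $X_1\in T(\pi(M))'$ with $X-X_1\in\Sp$.
Then $X_1P\in\pi(M)'$.
Each $\lambda(s)$ normalizes $\pi(M)'$, so $b=\Phi_\Sigma(X_1)$, which is a mean of the operators $\lambda(s)^*X_1P\lambda(s)$, also lies in $\pi(M)'$.
By Lemma \ref{toep}(i), $b$ commutes with $\lambda(S)$, and hence with $\lambda(G)$.
Thus $b\in\rcrpr{M'}{\alpha}{G}$ by \eqref{commutation}.
Since $X_1\in\efp(A_0)$, Proposition \ref{sub}(i) gives $X_1-T_b\in\Sp$.
So $X-T_b\in\Sp$, which proves the first formula.

If moreover $X\in\ecp(\crpr{S}{\alpha}{M})$, then $T_b\in\ecp(A_0)$.
Proposition \ref{sub}(ii) now gives $H_b\in\Sp$, which proves the second formula.
\end{proof}

\section{The Hankel condition and Hardy spaces}
We keep the notation of Section 4, and first observe that
\begin{equation}\label{exact}
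(\crpr{S}{\alpha}{M})'=\{T_b\mid b\in\rcrpr{M'}{\alpha}{G},\ H_b=0\}.
\end{equation}
The inclusion $\supset$ follows from Lemma \ref{lift} and \eqref{basic}.
Conversely, an operator $Y$ in the commutant lies in $\Fix(\Sigma)\cap T(\pi(M))'$.
As in the last proof, $Y=T_b$ with $b=\Phi_\Sigma(Y)\in\rcrpr{M'}{\alpha}{G}$, and $H_b=0$ by Lemma \ref{toep}(iv).
For countable $G$, this commutant is identified with $\crpr{M'}{\alpha}{S}$ in \cite[Proposition 2.6]{Has}.

\begin{proof}[Proof of Corollary \ref{sharp}]
Every $b\in\rcrpr{M'}{\alpha}{G}$ commutes with $\lambda(G)$, so there are operators $b(g)\in\cB(\cH)$ with
\[
b(\eta\otimes\delta_h)=\sum_{g\in G}b(g)\eta\otimes\delta_{gh}\qquad(\eta\in\cH,\ h\in G).
\]
We have $b(g)\in M'u_g$, since this holds for the operators $(y\otimes1)\rho(k)$ with $y\in M'$ and $k\in G$, whose span is $\sigma$-weakly dense.
Clearly $H_b=0$ if and only if $b(g)=0$ for all $g\notin S$.
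Put $S_g=\{s\in S\mid gs\notin S\}$, so that $gS_g=gS\setminus S$.

Suppose that $H_b$ is compact and $g\notin S$.
For every $s\in S_g$, the $(gs,s)$ matrix entry of $H_b$ is $b(g)$.
Since $\iota\in S_g$, the operator $b(g)u_g^*\in M'$ is compact.
If $S_g$ is infinite, then $b(g)$ occurs in infinitely many distinct columns of a compact operator, and so $b(g)=0$.
Hence either of the two conditions in the corollary forces $H_b=0$.
The asserted equality then follows from Theorem \ref{main} and \eqref{exact}.

Suppose that both conditions fail.
Then $M'$ contains a non-zero finite rank projection $y$, and $S_g$ is finite for some $g\notin S$.
For $b=(y\otimes1)\rho(g)$, the operator $H_b$ has finite rank, so $T_b\in\ecp(\crpr{S}{\alpha}{M})$.
Let $c\in\rcrpr{M'}{\alpha}{G}$ satisfy $H_c=0$.
Then the $(gs,s)$ entry of $T_b-T_c$ is $yu_g\neq0$ for every $s\in S\setminus S_g$.
The set $S$ is infinite, since otherwise it would be a group and equal to $G$.
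So $T_b-T_c$ is not compact.
By \eqref{exact}, $T_b\notin(\crpr{S}{\alpha}{M})'+\Sp$.
\end{proof}

For example, the second condition of Corollary \ref{sharp} holds for $(\Z^d,\Zp^d)$ with $d\geq2$, and for $(G,G\cap[0,\infty))$ with $G$ a dense subgroup of $\mathbb{R}$.
For these pairs, the conclusion of \cite[Theorem 1.1]{Has} is therefore valid for every $M$.

The double commutant theorem noted in \cite{Has} under the assumption $M\cap\cK=M'\cap\cK=\{0\}$ has the following general form.

\begin{corollary}
In the setting of Theorem \ref{main}, for every $1\leq p\leq\infty$,
\[
\ecp\big(\ecp(\crpr{S}{\alpha}{M})\big)=\{T_a\mid a\in\lcrpr{G}{\alpha}{M},\ H_a\in\Sp\}+\Sp.
\]
\end{corollary}
\begin{proof}
If $a$ and $b$ commute, then $[T_a,T_b]=PbH_a-PaH_b$.
Together with Theorem \ref{main}, this gives the inclusion $\supset$.

The unitary $W=\sum_gu_g\otimes e_g$ commutes with $P$, and satisfies
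\[
W^*\rho(g)W=\lambda(g),\qquad W^*(y\otimes1)W=\sum_{g\in G}\alpha_g^{-1}(y)\otimes e_g\quad(y\in M').
\]
So it carries $\rcrpr{M'}{\alpha}{G}$ and $\crpr{M'}{\alpha}{S}$ to $\lcrpr{G}{\alpha^{-1}}{M'}$ and $\crpr{S}{\alpha^{-1}}{M'}$.
By Theorem \ref{main} for $(M',\alpha^{-1})$ and \eqref{commutation}, the right-hand side of the asserted formula equals $\ecp(\crpr{M'}{\alpha}{S})$.
By \eqref{exact}, the generators of $\crpr{M'}{\alpha}{S}$ commute with $\crpr{S}{\alpha}{M}$.
Hence $\crpr{M'}{\alpha}{S}\subset\ecp(\crpr{S}{\alpha}{M})$, and the inclusion $\subset$ follows.
\end{proof}

Finally, let $D$ and $\sigma$ be as in Corollary \ref{hardy}, and let $A(D)$ be the algebra of continuous functions on $\overline D$ that are holomorphic in $D$.
As in \cite{DES}, $H^2(\sigma)$ is the closure of $A(D)$ in $L^2(\sigma)$.
Let $H^\infty(\sigma)$ be the weak$^*$ closure of $A(D)$ in $L^\infty(\sigma)$; the inner functions are its elements of modulus one almost everywhere.
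We use the following consequence of Aleksandrov's work \cite{Al}: the inner functions generate $L^\infty(\sigma)$ as a von Neumann algebra (see \cite[Corollary 2.5]{Di-Es} and \cite[\S1]{DES}).

\begin{proof}[Proof of Corollary \ref{hardy}]
Let $\Sigma=\{T_\theta\mid\theta\text{ inner}\}$.
The closure of $\bigcup_\theta\bar\theta H^2(\sigma)$ is a subspace that contains $1$ and reduces multiplication by each inner function, so it equals $L^2(\sigma)$.
Thus the multiplication operators by inner functions on $L^2(\sigma)$ form the minimal unitary extension of $\Sigma$, and their commutant is $L^\infty(\sigma)$.
By Lemma \ref{toep}(iii), the commutative algebra $A=T(H^\infty(\sigma))$ is $\sigma$-weakly closed, and $T$ is injective on $L^\infty(\sigma)$.
Since $T_f^*T_f=T_{|f|^2}$ for $f\in H^\infty(\sigma)$, we get $\cI(A)=\Sigma$.
As $H^2(\sigma)$ is separable, Theorem \ref{comm} gives $\efi(A)=T(L^\infty(\sigma))+\cK$.
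\end{proof}

\begin{remark}\normalfont\label{regular}
Consider a regular $A$-isometry on a separable Hilbert space, in the sense of \cite[\S1]{DES}, with minimal normal extension $U$.
The associated inner functions generate $W^*(U)$ \cite[Corollary 2.5]{Di-Es}.
So the preceding proof applies with the space of $U$ in place of $L^2(\sigma)$, the density of the union being a consequence of the minimality of $U$.
It shows that the algebra $\mathcal{T}_a$ of analytic Toeplitz operators satisfies the hypotheses of Theorem \ref{comm}, with $N=W^*(U)'$.
Consequently
\[
\eci(\mathcal{T}_a)\subset\efi(\mathcal{T}_a)=T(W^*(U)')+\cK.
\]
Thus \cite[Theorem 3]{DES} remains true for $p=\infty$, without the essential normality assumed in \cite[Theorem 4.5]{Es-Ev}.
\end{remark}

\end{document}
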